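\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Hopf}{\mathcal{R}}
\newcommand{\Fr}{\mathcal{N}}

\begin{document}

\title[S-curves for vector equilibrium problems]{S-curves for attractive vector equilibrium problems in polynomial external fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kuijlaars and Silva proved that the max-min energy problem in a polynomial external field, posed on contours that join prescribed sectors at infinity, is solved by a curve with the S-property. They asked for an existence theory for vector equilibrium problems. We extend their theorem to any number of measures and to every positive definite interaction matrix with nonpositive off-diagonal entries, such as the Nikishin matrix. No symmetry is assumed, and the contours may be forced to cross. The supports of the extremal measures are finite unions of Jordan arcs. Outside a countable compact set with finitely many accumulation points, they are analytic, have the S-property, and are disjoint from the supports with which they interact. In place of an algebraic equation, the proof uses the Dirichlet integral and Almgren's frequency function.
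\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Curves with the {\it S-property} were introduced by Stahl \cite{stahl} to describe the poles of Pad\'e approximants. Gonchar and Rakhmanov \cite{GR} added an external field and showed that an S-curve, if there is one, governs the zeros of non-hermitian orthogonal polynomials with varying weights.

Rakhmanov \cite{rakhmanov} gave a general method for proving existence: maximize the equilibrium energy over a class of contours, and apply the theory of critical measures \cite{MR} to the maximizer. Kuijlaars and Silva \cite{KS} carried this out for the external field $\re V$ with $V$ an arbitrary polynomial of degree at least two, a case that Bertola \cite{bertola} had studied by deformation arguments. Alves and Silva \cite{AS} later treated semiclassical fields and fixed points. All these results concern a single measure.

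Hermite--Pad\'e approximation and multi-matrix models lead to {\it vector} equilibrium problems, and the introduction of \cite{KS} names an existence theory for their S-curves as a major missing step. The corresponding max-min problem is
$$
\max_{\Gamma_1,\dots,\Gamma_d}\ \min_{\substack{\supp\mu_j\subset\Gamma_j\\ \mu_j(\C)=1}}
\Bigg[\sum_{j,k}a_{jk}\iint\log\frac1{|s-t|}\,d\mu_j(s)d\mu_k(t)+\sum_j\int\re V_j\,d\mu_j\Bigg].
$$
We prove that it has a solution, and that every solution has the S-property, whenever the matrix $(a_{jk})$ is positive definite and the interaction is {\it attractive}, that is, $a_{jk}\le0$ for $j\neq k$. The case $d=1$ is the theorem of \cite{KS}.

The earlier vector results that we know of restrict the way in which different supports meet. Gonchar, Rakhmanov and Suetin \cite{GRS} and Rakhmanov and Suetin \cite{RS} treat two attracting measures without external field, one of them on a fixed real set and the other on a compact set disjoint from it. For the Angelesco matrix without external field, Rakhmanov \cite{angelesco} proves that a maximizer exists, and obtains the S-property under the hypothesis that its components are disjoint. Mart\'inez-Finkelshtein and Silva \cite{MS} describe the critical measures of a particular $3\times3$ matrix in polynomial fields, assuming that the supports have zero area and finite pairwise intersections, and they construct such measures for a cubic field. In a related direction, Eynard and Oukassi \cite{EO} obtain Boutroux curves of any degree with given asymptotics, without prescribing a class of contours.

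In our setting separation cannot be assumed. Already for $V_1=z^2$ and $V_2=-z^2$, any two admissible contours cross. On the support of one measure, the field acting on the other is not harmonic, and the scalar theory does not apply. Moving all contours together gives just one quadratic relation between $d$ Cauchy transforms. Most of this paper is therefore spent on proving that interacting supports meet in a very small set.

\section{Background and statement of the main result}

We fix $d\ge1$, polynomials $V_1,\dots,V_d$ of degrees $N_j\geq2$, and a real symmetric positive definite $d\times d$ matrix $A=(a_{jk})$ with
\begin{equation}\label{attractive}
a_{jk}\le0,\qquad j\neq k.
\end{equation}
An example is the Nikishin matrix, with $a_{jj}=2$, $a_{j,j\pm1}=-1$ and zeros elsewhere. We write $\varphi_j=\re V_j$, $D_r(a)=\{|z-a|<r\}$ and $D_r=D_r(0)$. Integrals with no measure indicated are area integrals.

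We write $j\sim k$ if $a_{jk}<0$. This makes $\{1,\dots,d\}$ a graph. For a set $J$ of indices, $A_J$ is the principal submatrix. The entries of $A_J^{-1}$ are nonnegative, and they are positive if $J$ is connected. This follows from $A_J^{-1}=t\sum_{n\geq 0}(\mathrm{Id}-tA_J)^n$ with $t>0$ small.

\subsection{Notions from potential theory}

We use the notation
$$
U^\mu(z)=\int\log\frac1{|s-z|}\,d\mu(s),\quad I(\mu,\nu)=\int U^\mu d\nu,\quad C^\mu(z)=\int\frac{d\mu(s)}{s-z}.
$$
For a vector $F=(F_1,\dots,F_d)$ of closed sets, $\mathcal M(F)$ consists of the vectors $\mu=(\mu_1,\dots,\mu_d)$ of probability measures of finite energy, with $\mu_j$ compactly supported in $F_j$. Put
$$
Q(\mu)=\sum_{j,k}a_{jk}I(\mu_j,\mu_k),\quad \En(\mu)=Q(\mu)+\sum_j\int\varphi_j\,d\mu_j,\quad \En(F)=\inf_{\mu\in\mathcal M(F)}\En(\mu).
$$
Other total masses $t_j>0$ are covered by passing to $t_jt_ka_{jk}$ and $t_jV_j$. A minimizer is called the {\it equilibrium measure} of $F$. It is unique by strict convexity, and it exists if the $F_j$ are compact and of positive capacity, whether or not they intersect \cite{BKMW,HK}.

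To $\mu$ we attach the functions
\begin{equation}\label{defu}
u_j=\sum_ka_{jk}U^{\mu_k}+\frac12\varphi_j-\ell_j,\qquad \xi_j=2\frac{\partial u_j}{\partial z}=\sum_ka_{jk}C^{\mu_k}+\frac12V_j',
\end{equation}
where the constant $\ell_j$ is fixed by $\int u_j\,d\mu_j=0$. For any other vector $\nu$ of compactly supported probability measures of finite energy,
\begin{equation}\label{identity}
\En(\nu)-\En(\mu)=2\sum_j\int u_j\,d\nu_j+Q(\nu-\mu),
\end{equation}
and $Q(\nu-\mu)>0$ unless $\nu=\mu$. Hence $\mu\in\mathcal M(F)$ is the equilibrium measure if and only if $u_j\ge0$ quasi-everywhere (q.e.) on $F_j$ for all $j$. In that case $u_j=0$ holds $\mu_j$-a.e.

We need some standard facts \cite{landkof,ransford}. The potential of a compactly supported measure $\sigma$ of finite energy is a quasi-continuous function in $H^1_{loc}$, and $\int\nabla U^\sigma\cdot\nabla\psi=2\pi\int\psi\,d\sigma$ for quasi-continuous $\psi\in H^1$ of compact support. If $\sigma$ is signed with total mass zero, then $2\pi I(\sigma,\sigma)=\int|\nabla U^\sigma|^2$. The Robin measure $\omega$ of a continuum of diameter $\delta>0$ satisfies $U^\omega\le\log(4/\delta)$.

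\subsection{S-property}

As in \cite{GR} and \cite[Definition 1.2]{rakhmanov}, we allow an exceptional set of zero capacity.

\begin{definition}
A vector of contours with equilibrium measure $\mu$ has the {\it S-property} if there is a compact set $E$ of zero capacity such that, for every $j$ and every $z\in\supp\mu_j\setminus E$, the set $\supp\mu_j$ is an analytic arc near $z$ and
\begin{equation}\label{Sproperty}
\frac{\partial u_j}{\partial n_+}(z)=\frac{\partial u_j}{\partial n_-}(z),
\end{equation}
where $n_\pm$ are the two unit normals.
\end{definition}

\subsection{The class of admissible contours}

Let $\theta_{j,\alpha}$, $\alpha=1,\dots,N_j$, be the directions in which the leading term of $V_j$ is positive, and let
$$
S_{j,\alpha}=\Big\{z \ \Big|\ |\arg z-\theta_{j,\alpha}|<\frac\pi{2N_j}\Big\}.
$$
For each $j$ we fix a partition $\mathcal P_j$ of $\{1,\dots,N_j\}$. By a {\it block} we mean a member of $\mathcal P_j$ with at least two elements, and we assume that every $\mathcal P_j$ has one.

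\begin{definition}
The class $\mathcal T$ consists of the vectors $\Gamma=(\Gamma_1,\dots,\Gamma_d)$ of closed sets such that, for every $j$,
\begin{enumerate}[i)]
\item $\Gamma_j$ is a finite union of Jordan arcs, which may end at infinity, and all its components are unbounded;
\item for each block of $\mathcal P_j$, some component of $\Gamma_j$ has unbounded intersection with $S_{j,\alpha}$ for all $\alpha$ in the block.
\end{enumerate}
\end{definition}

The definition in \cite{KS} also asks for $C^1$ arcs, bounds the number of components, and restricts the behavior at infinity further. The solution that we construct meets the last two requirements, and for $d=1$ it meets all three.

\subsection{The main theorem}

\begin{thm}\label{main}
There exists $\Gamma\in\mathcal T$ with
\begin{equation}\label{maxmin}
\En(\Gamma)=\max_{\Gamma'\in\mathcal T}\En(\Gamma').
\end{equation}
Every such $\Gamma$ has a compactly supported equilibrium measure $\mu$ and has the S-property. More precisely, there is a compact set $E$ with at most finitely many accumulation points such that the following hold.
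\begin{enumerate}[\rm i)]
\item Each $\supp\mu_j$ is a finite union of Jordan arcs and contains no closed curve.
\item If $j\sim k$, then $\supp\mu_j\cap\supp\mu_k\subset E$.
\item Near a point of $\supp\mu_j\setminus E$, the function $\xi_j^2$ extends holomorphically without zeros and $\supp\mu_j$ is an arc of a trajectory of $-\xi_j^2dz^2$. On this arc \eqref{Sproperty} holds and
$$
d\mu_j(s)=\frac1{\pi i\,a_{jj}}\,\xi_{j,+}(s)\,ds,
$$
where $\xi_{j,+}$ is the boundary value from the left.
\item Outside the supports, $\sum_{j,k}(A^{-1})_{jk}\,\xi_j\xi_k$ agrees with a polynomial of degree at most $2\max_jN_j-2$.
\item The $u_j$ are continuous. If $z$ is an accumulation point of $E$, then there are $j\sim k$ such that $z\in\Gamma_j\cap\Gamma_k$, $u_j(z)=u_k(z)=0$, and $z$ lies in the closure of $\{u_j>0\}$.
\end{enumerate}
\end{thm}

For $d=1$, part v) shows that $E$ is finite, and we recover \cite[Theorem 2.3]{KS}. For $d\geq 2$ the set $E$ is countable, and it is finite unless the coincidence in v) occurs. An example of that coincidence is an endpoint of one support lying on another. We do not know whether $E$ can really be infinite. We make no claim about uniqueness of $\mu$ among different solutions, and we do not treat upper constraints.

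The theorem is false without \eqref{attractive}. Take $d=2$, $a_{11}=a_{22}=1$, $a_{12}=a\in(0,1)$, $V_1=V_2$ and $\mathcal P_1=\mathcal P_2$. With $\En_0(\sigma)=(1+a)I(\sigma,\sigma)+\int\varphi_1d\sigma$ we have
$$
\En(\mu)=\En_0(\mu_1)+\En_0(\mu_2)-aI(\mu_1-\mu_2,\mu_1-\mu_2)\le\En_0(\mu_1)+\En_0(\mu_2).
$$
Let $\Gamma_0$ solve the scalar max-min problem for $\En_0$, with equilibrium measure $\mu_0$. By \eqref{identity}, the equilibrium measure of $(\Gamma_0,\Gamma_0)$ is $(\mu_0,\mu_0)$. So $(\Gamma_0,\Gamma_0)$ solves \eqref{maxmin}, and the two interacting supports coincide.

\subsection{Continua}

A continuum is a compact connected set. We use three classical facts \cite[Chapters V and VIII]{nadler}.
\begin{enumerate}[(T1)]
\item If no component of a compact set $Y$ meets both of the closed subsets $Y_1$ and $Y_2$, then $Y$ is the union of disjoint compact sets $Y'\supset Y_1$ and $Y''\supset Y_2$.
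\item If $Y$ is a proper closed subset of a continuum $\Lambda$, then each component of $Y$ meets the closure of $\Lambda\setminus Y$.
\item A continuum that is locally connected at every point outside a totally disconnected set is locally connected. A locally connected continuum is arcwise connected.
\end{enumerate}
From (T1) we get a fourth.
\begin{enumerate}
\item[(T4)] Let $Y$ be compact and let $T_1,\dots,T_N$ be disjoint compact sets. If a component of $Y\cup T_1\cup\dots\cup T_N$ meets $T_\alpha$ and $T_\beta$, then there is a chain of sets $T_\alpha,\dots,T_\beta$ in which any two consecutive ones are met by a common component of $Y$.
\end{enumerate}
To see this, apply (T1) to the traces on $Y$ of the sets that can be reached from $T_\alpha$ by a chain and of those that cannot.

\subsection{Methods and overview of the rest of the paper}

The max-min strategy and the use of the Hausdorff metric come from \cite{rakhmanov}. Keeping contours out of the region where the field is very negative, and following them through arcs of a large circle, is adapted from \cite{KS}. Describing extremal continua by a Dirichlet integral is an old idea in the scalar case; see \cite{BT} for a recent instance. The tools of Section \ref{sec:local} are Widman's hole-filling \cite{widman} and Almgren's frequency function \cite{almgren}. We use the latter in the spirit of the work of Gromov and Schoen \cite{GS} on harmonic maps into singular spaces.

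In Section \ref{sec:disc} we solve a relaxed problem in a large disc, and show that the vector $(u_j)$ minimizes a Dirichlet integral under the constraint that the sets $\{u_j\ge0\}$ keep their connections. In Section \ref{sec:proof} we prove that interacting supports meet in a totally disconnected set. This is enough to construct the contours. Their tree structure then gives a sign for $u_j$ near all but finitely many points of the support, and a second blow-up argument finishes the proof.

\section{Local estimates for vector potentials}\label{sec:local}

For a set $J$ of indices we give $\R^J$ the inner product
$$
\langle p,q\rangle=p^TA_J^{-1}q,\qquad |p|^2=\langle p,p\rangle,
$$
and we write $p\cdot q=p^Tq$. For functions with values in $\R^J$, all norms refer to $\langle\cdot,\cdot\rangle$. The real and imaginary parts of the complex variable in use are denoted by $x$ and $y$.

\subsection{Equilibrium pairs}

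\begin{definition}
Let $\Omega$ be open, let $v\in H^1_{loc}(\Omega,\R^J)$ be quasi-continuous, and let $\nu_j$, $j\in J$, be positive measures on $\Omega$, locally of finite energy. We call $(v,\nu)$ an {\it equilibrium pair} if
\begin{enumerate}[i)]
\item $-\Delta v=2\pi A_J\nu$, and $v_j=0$ holds $\nu_j$-a.e.;
\item for every compact $K\subset\Omega$, each point of $\supp\nu_j$ lies on a continuum in $\Omega$, not contained in $K$, on which $v_j\ge0$ q.e.
\end{enumerate}
\end{definition}

This notion is preserved by conformal maps, by multiplication with positive constants and, in view of (T2), by restriction to open subsets. For quasi-continuous $\psi\in H^1$ of compact support we have
\begin{equation}\label{weak}
\int\langle\nabla v,\nabla\psi\rangle=2\pi\sum_{j\in J}\int\psi_j\,d\nu_j.
\end{equation}
Taking $\psi=\eta v$, with $\eta$ a test function, we obtain
\begin{equation}\label{outer}
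\Delta|v|^2=2|\nabla v|^2.
\end{equation}

\begin{lem}\label{compactness}
If $(v,\nu)$ is an equilibrium pair, then $v$ has a continuous representative. If $(v_n,\nu_n)$ are equilibrium pairs and $(v_n)$ is bounded in $L^2_{loc}(\Omega)$, then a subsequence of $(v_n)$ converges locally uniformly and strongly in $H^1_{loc}(\Omega)$.
\end{lem}

\begin{proof}
In this proof $C$ depends only on $A$. Let $\overline D_{4r}(a)\subset\Omega$, and put $e(r)=\int_{D_r(a)}|\nabla v|^2$ and $\delta^2=e(4r)-e(r)$. Let $\bar v$ be the mean of $v$ over $D_{4r}(a)\setminus D_{2r}(a)$.

Suppose that $\supp\nu_j$ meets $D_{2r}(a)$. For almost every $\rho\in(2r,4r)$, the function $v_j$ is absolutely continuous on the circle $|z-a|=\rho$, and by ii) it is nonnegative at some point of it. On that circle $v_j$ is therefore bounded below by minus the line integral of the length of $\nabla v_j$. Averaging over $\rho$ gives $\bar v_j\ge-C\delta$. For such $j$ put $c_j=\max(\bar v_j,0)$, and for the other $j$ put $c_j=\bar v_j$. Then $|c-\bar v|\le C\delta$.

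Let $\eta$ be a cut-off function supported in $D_{2r}(a)$, equal to $1$ on $D_r(a)$, with $|\nabla\eta|\le2/r$. For $\psi=\eta^2(v-c)$ the right-hand side of \eqref{weak} is nonpositive. The Cauchy--Schwarz and Poincar\'e inequalities give
$$
e(r)\le\frac C{r^2}\int_{D_{2r}(a)\setminus D_r(a)}|v-c|^2\le C\big(e(4r)-e(r)\big).
$$
Thus $e(r)\le\frac C{C+1}e(4r)$. By iteration and Morrey's lemma, $v$ is locally H\"older continuous, with bounds that depend only on its local Dirichlet integrals.

For the sequence, \eqref{outer} bounds these integrals. So along a subsequence $v_n\to v$ locally uniformly and weakly in $H^1_{loc}$, and $\nu_n\to\nu$ vaguely, with $-\Delta v=2\pi A_J\nu$. Uniform convergence gives $v_j=0$ on $\supp\nu_j$, so $v$ satisfies \eqref{outer}. Hence, for test functions $\eta$,
$$
2\int\eta|\nabla v_n|^2=\int|v_n|^2\Delta\eta\to\int|v|^2\Delta\eta=2\int\eta|\nabla v|^2,
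$$
and the convergence is strong.
\end{proof}

\subsection{The frequency function}

The coefficient of the Hopf differential $\Hopf_v\,dz^2$ of $v$ is
$$
\Hopf_v=|v_x|^2-|v_y|^2-2i\langle v_x,v_y\rangle.
$$
A continuous $v\in H^1_{loc}(\Omega,\R^J)$ is called {\it stationary} if it satisfies \eqref{outer} and $\Hopf_v$ agrees a.e.\ with a holomorphic function. This too is conformally invariant. In polar coordinates about a point $a$,
\begin{equation}\label{polar}
(z-a)^2\Hopf_v=|rv_r|^2-|v_\theta|^2-2i\langle rv_r,v_\theta\rangle.
\end{equation}
Define
$$
H(a,r)=\frac1{2\pi}\int_0^{2\pi}|v|^2d\theta,\quad \mathcal D(a,r)=\frac1{2\pi}\int_{D_r(a)}|\nabla v|^2,\quad \Fr(a,r)=\frac{\mathcal D(a,r)}{H(a,r)}.
$$

\begin{lem}\label{frequency}
Let $v$ be stationary and not identically zero in any neighborhood of $a$. Then $\Fr(a,\cdot)$ is locally absolutely continuous and
\begin{equation}\label{monotone}
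r\,\partial_r\Fr=\frac1{\pi H}\int_0^{2\pi}|rv_r-\Fr v|^2d\theta.
\end{equation}
Put $\kappa=\Fr(a,0+)$. If $r_n\to0$, the functions $v_n(\zeta)=v(a+r_n\zeta)/\sqrt{H(a,r_n)}$ are bounded in $H^1_{loc}(\C)$, and every weak limit $w$ is nonzero and homogeneous of degree $\kappa$.

If $|w|$ is not a radial function, then $2\kappa$ is an integer $\ge2$, and
\begin{equation}\label{profile}
\Hopf_v(a+\zeta)=c\,\zeta^{2\kappa-2}(1+O(\zeta)),\qquad |w(\zeta)|^2=|\zeta|^{2\kappa}+t\re(c\,\zeta^{2\kappa})
\end{equation}
for some $c\neq0$ and $t>0$.
\end{lem}

We call $w$ a {\it blow-up} of $v$ at $a$.

\begin{proof}
Since $|v|^2$ is subharmonic, $H>0$. By \eqref{outer}, for a.e.\ $r$,
$$
rH'=\frac1\pi\int_0^{2\pi}\langle v,rv_r\rangle\,d\theta=2\mathcal D.
$$
The holomorphic function \eqref{polar} has mean zero on circles about $a$, which gives $r\mathcal D'=\frac1\pi\int|rv_r|^2d\theta$. Formula \eqref{monotone} follows from these identities.

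As $rH'/H=2\Fr\to2\kappa$, the quantities $H$ and $\mathcal D$ of $v_n$ at radius $s$ tend to $s^{2\kappa}$ and $\kappa s^{2\kappa}$. So $(v_n)$ is bounded in $H^1_{loc}$, and $|w|^2$ has mean $s^{2\kappa}$ on $|\zeta|=s$. By \eqref{monotone}, $r\partial_rv_n-\kappa v_n\to0$ in $L^2_{loc}(\C\setminus\{0\})$. Hence $w$ is homogeneous, and $r\partial_rv_n\to\kappa w$ strongly there.

The holomorphic functions $\Hopf_{v_n}$ are bounded in $L^1_{loc}$, and they are positive multiples of $\Hopf_v(a+r_n\zeta)$. Along a subsequence they converge to $t_0c\zeta^l$, where $t_0\ge0$ and $c\zeta^l$ is the leading term of $\Hopf_v(a+\zeta)$; we take $c=0$ if $\Hopf_v\equiv0$. The imaginary part of \eqref{polar} gives, in the limit,
$$
\kappa\,\partial_\theta|w|^2=-t_0\im(c\,\zeta^{l+2}).
$$
If $\kappa=0$, then $w$ has zero Dirichlet integral and is constant. So if $|w|$ is not radial, then $\kappa>0$ and $t_0c\ne0$. Homogeneity forces $2\kappa=l+2$, and integration in $\theta$ gives \eqref{profile}.
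\end{proof}

\section{Extremal sets in a large disc}\label{sec:disc}

In this section $R$ is large, and $C,c$ are positive constants independent of $R$.

\subsection{Admissible sets}

Define
\begin{align*}
\Delta_j&=\{0\}\cup\Big\{z \ \Big|\ |\arg z-\theta_{j,\alpha}|\ge\frac{3\pi}{4N_j}\text{ for all }\alpha\Big\},\\
T_{j,\alpha}&=\Big\{Re^{i\theta} \ \Big|\ |\theta-\theta_{j,\alpha}|\le\frac{3\pi}{4N_j}\Big\},\qquad T_j=\bigcup_\alpha T_{j,\alpha}.
\end{align*}
The set $\Delta_j$ separates the sectors $S_{j,\alpha}$ from each other, and $\varphi_j(z)\le C-c|z|^2$ within distance $1$ of $\Delta_j$.

\begin{definition}
A compact set $Y\subset\overline D_R$ is {\it $j$-admissible} if, for each block of $\mathcal P_j$, the arcs $T_{j,\alpha}$ with $\alpha$ in the block lie in one component of $Y\cup T_j$. We omit $j$ when it is clear. A vector $F$ is admissible if each $F_j$ is $j$-admissible, and $M_R$ is the supremum of $\En(F)$ over admissible $F$.
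\end{definition}

An admissible set is {\it reduced} if it is a union of at most $N_j^2$ continua, each of which meets two different arcs $T_{j,\alpha}$. These continua meet $\Delta_j$ and have diameter at least $1$. By (T4), every admissible set contains a reduced one.

\begin{lem}\label{surgery}
Let $Y$ be admissible, $U$ open with $\overline U\subset D_R$, and $\Lambda\subset\overline D_R$ a continuum containing $Y\cap\partial U$. Then $(Y\setminus U)\cup\Lambda$ is admissible.
\end{lem}

\begin{proof}
Split $(Y\setminus U)\cup\Lambda\cup T_j$ into disjoint compact sets $Y'\supset\Lambda$ and $Y''$. Then $Y''$ misses $\overline U$, so $Y\cup T_j$ is covered by the disjoint compact sets $Y'\cup\overline U$ and $Y''$. Hence the splitting does not separate two arcs of a block. Now use (T1).
\end{proof}

If every $\lambda_j$ is normalized arclength on the unit circle, then $Q(\mu-\lambda)\ge0$ gives
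\begin{equation}\label{lowerQ}
Q(\mu)\ge-C\sum_j\int\log^+|z|\,d\mu_j.
\end{equation}
So the element of $\mathcal T$ whose $j$th contour consists of all the rays $\arg z=\theta_{j,\alpha}$ has finite energy. We call this energy $M_0$.

\begin{lem}\label{truncation}
For all large $R$, if $\Gamma\in\mathcal T$ and $\En(\Gamma)\ge M_0$, then $(\Gamma_j\cap\overline D_R)_j$ is admissible. In particular, $M_R\ge\sup_{\Gamma\in\mathcal T}\En(\Gamma)\ge M_0$.
\end{lem}

\begin{proof}
Every $\Gamma_j$ meets $\Delta_j$. Take any $z_j\in\Gamma_j\cap\Delta_j$, and a continuum in $\Gamma_j\cap\overline D_1(z_j)$ of diameter at least $1$. Testing with the Robin measures of these continua gives
$$
M_0\le\En(\Gamma)\le\sum_j\big(C\log(2+|z_j|)-c|z_j|^2\big).
$$
Hence $\Gamma_j\cap\Delta_j\subset D_R$ for large $R$, uniformly in $\Gamma$. The radial retraction of $\C$ onto $\overline D_R$ then maps $\Gamma_j$ into $(\Gamma_j\cap\overline D_R)\cup T_j$. It preserves connectedness and maps $S_{j,\alpha}\setminus D_R$ into $T_{j,\alpha}$, which proves admissibility. The last claim holds because shrinking the sets cannot decrease $\En$.
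\end{proof}

\subsection{A maximizer and its potentials}

\begin{prop}\label{existence}
There is an admissible $F$ with $\En(F)=M_R<\infty$. For every such maximizer, the equilibrium potentials $U^{\mu_j}$ are continuous and $u_j=0$ on $\supp\mu_j$.
\end{prop}

\begin{proof}
If $F$ is reduced, with equilibrium measure $\mu$, then $(u,\mu)$ is an equilibrium pair in every disc of radius $1/4$. A superharmonic function that agrees a.e.\ with a continuous function agrees with it everywhere. So by Lemma \ref{compactness} and the invertibility of $A$, the potentials $U^{\mu_j}$ are continuous. It follows that $u_j\ge0$ on all of $F_j$ and $u_j=0$ on $\supp\mu_j$.

Take a maximizing sequence of reduced vectors $F^n$, with equilibrium measures $\mu^n$. Testing with Robin measures shows that $\En(F^n)$ is bounded. Since $A$ and the kernel $\log(4R/|s-t|)$ on $\overline D_R$ are positive definite, all $I(\mu^n_j,\mu^n_k)$ are bounded, and so are the $\ell^n_j$. Thus $(u^n)$ is bounded in $L^2_{loc}$.

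Pass to a subsequence along which the continua that make up $F^n_j$ join the same pairs of arcs and converge in the Hausdorff metric. The limit $F$ is admissible. We may also assume that $\mu^n\to\mu$ weakly and, by Lemma \ref{compactness}, that the potentials converge locally uniformly. Then $\mu\in\mathcal M(F)$, $\En(\mu)=M_R$ and $u_j\ge0$ on $F_j$. So $\En(F)=M_R$.

Finally, a reduced vector contained in a maximizer is again a maximizer. By uniqueness it has the same equilibrium measure.
\end{proof}

From now on $F$ is any reduced maximizer, $\mu$ is its equilibrium measure, and
$$
X_j=\{z\in\overline D_R\mid u_j(z)\ge0\}\supset F_j.
$$
By \eqref{attractive}, $u_j$ is subharmonic outside $\supp\mu_j$.

\begin{lem}\label{apriori}
We have $|u_j(z)-\frac12\varphi_j(z)|\le C\log(R+|z|)$ on $\C$. In particular, for $R$ large and $|z|\ge R/4$, the function $u_j$ is negative on $\Delta_j$ and positive on the rays $\arg z=\theta_{j,\alpha}$.
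\end{lem}

\begin{proof}
Let $z\in F_j$ and $\epsilon=R^{-N_j}$. By (T2), $F_j\cap\overline D_\epsilon(z)$ contains a continuum of diameter at least $\epsilon$. Its Robin measure $\omega$ satisfies $|U^\omega|\le C\log R$ on $\overline D_R$. From $\int u_j\,d\omega\ge0$ we get
\begin{equation}\label{ellbound}
\ell_j-\tfrac12\varphi_j(z)\le C\log R,\qquad z\in F_j.
\end{equation}
As $F_j$ meets $\Delta_j$, this gives $\ell_j\le C\log R$. By \eqref{lowerQ}, $2\sum_j\ell_j=\En(\mu)+Q(\mu)\ge M_0-C\log R$. Hence $|\ell_j|\le C\log R$.

Let $s_k=\max_\C U^{\mu_k}$. The value $s_j$ is attained at a point $z\in\supp\mu_j$, and by \eqref{attractive} and \eqref{ellbound},
$$
\sum_ka_{jk}s_k\le\sum_ka_{jk}U^{\mu_k}(z)=\ell_j-\tfrac12\varphi_j(z)\le C\log R.
$$
Since $A^{-1}$ has nonnegative entries, $s_k\le C\log R$. The lower bound $U^{\mu_k}(z)\ge-\log(R+|z|)$ is trivial.
\end{proof}

\begin{prop}\label{localization}
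For all large $R$, every maximizer, and every block of $\mathcal P_j$, the points $\frac R2e^{i\theta_{j,\alpha}}$ with $\alpha$ in the block lie in one component of $X_j\cap\overline D_{R/2}$.
\end{prop}

\begin{proof}
We first show that, for large $R$, a component of $X_j\cap\{R/4\le|z|\le R/2\}$ that meets both boundary circles must meet one of the rays $\arg z=\theta_{j,\alpha}$.

Suppose that this fails along a sequence $R_n\to\infty$. By Lemma \ref{apriori}, the functions $g_n(\zeta)=R_n^{-N_j}u_j(R_n\zeta)$ converge uniformly on $\mathcal A=\{1/4\le|\zeta|\le1/2\}$ to $g$, the real part of the leading term of $V_j/2$. Moreover $\Delta g_n\le\sigma_n$, where $\sigma_n$ is a positive measure whose mass tends to zero. By (T1), the set $\{g_n\ge0\}\cap\mathcal A$ splits into disjoint compact sets $Y_n'$ and $Y_n''$, where $Y'_n$ contains a continuum $\gamma_n$ joining the two circles and $Y_n''$ contains the segments $\arg\zeta=\theta_{j,\alpha}$.

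Any compact part of $\{g>0\}\cap\mathcal A$ is joined to these segments by circular arcs on which $g_n>0$ for large $n$. So $Y'_n$ lies in shrinking neighborhoods of the radial segments where $g=0$. We may assume that $\gamma_n$ tends to one of them. Let $G$ be an open sector of $\mathcal A$ about this segment, of opening $\pi/N_j$. Let $\Omega_n$ be the component of $G\setminus Y'_n$ that contains the part of $G\cap\{g>0\}$ outside the shrinking neighborhood. Since $\gamma_n$ separates the two sides of $G$, the functions $\tilde g_n=g_n1_{\Omega_n}$ converge to $g^+=\max(g,0)$ in $L^1(G)$.

We claim that $\Delta\tilde g_n\le\sigma_n$ in $G$. This needs proof only near $G\cap\partial\Omega_n$, which is contained in $Y'_n$. There $g_n<0$ on $\Omega_n$, because $Y_n''$ is at positive distance, and $g_n=0$ on $\partial\Omega_n$. So $\tilde g_n$ is locally the uniform limit, as $\epsilon\downarrow0$, of $\min(g_n+\epsilon,0)1_{\Omega_n}$. These functions vanish near $\partial\Omega_n$. In $\Omega_n$ their Laplacian is at most $\sigma_n$, since this property is preserved by taking minima. The claim follows. Letting $n\to\infty$ we find $\Delta g^+\le0$ in $G$, which is false.

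Now $X_j\cup T_j$ is the union of $Y=X_j\cap\overline D_{R/2}$ and the disjoint compact sets
$$
O_\alpha=(X_j\cup T_j)\cap\Big\{|z|\ge R/2,\ |\arg z-\theta_{j,\alpha}|\le\frac{3\pi}{4N_j}\Big\}.
$$
A component of $Y$ that meets two different sets $O_\alpha$ and $O_\beta$ meets $\Delta_j$, and it does so in $D_{R/4}$ by Lemma \ref{apriori}. By (T2) it crosses the annulus in both of the corresponding sectors of $\C\setminus\Delta_j$. By the first part of the proof it contains $\frac R2e^{i\theta_{j,\alpha}}$ and $\frac R2e^{i\theta_{j,\beta}}$. The proposition now follows from (T4).
\end{proof}

We now fix $R$ so large that the results above hold.

\subsection{Essential points}

\begin{definition}
We denote by $K_j$ the set of points of $D_R$ that belong to every $j$-admissible subset of $X_j$.
\end{definition}

\begin{lem}\label{essential}
The set $K_j$ is compact, contains no interior point of $X_j$, and satisfies
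$$
\supp\mu_j\subset K_j\subset F_j\cap\{u_j=0\}\cap\overline D_{R/2}.
$$
The set $\{u_j>0\}\cap\overline D_R$ has finitely many components.
\end{lem}

\begin{proof}
Replace $F_j$ by an admissible $Y\subset X_j$, and let $\nu$ be the new equilibrium measure. By maximality and \eqref{identity}, $0\ge\En(\nu)-\En(\mu)\ge Q(\nu-\mu)$. So $\nu=\mu$ and $\supp\mu_j\subset Y$.

A small disc about an interior point of $X_j$ can be removed, by Lemma \ref{surgery}. So $K_j$ contains no such point, and $u_j=0$ on $K_j$. By Proposition \ref{localization}, the union of $X_j\cap\overline D_{R/2}$ with the segments $[R/2,R]e^{i\theta_{j,\alpha}}$ is admissible, and $u_j>0$ on these segments. The inclusions and the compactness follow.

By the maximum principle, every component of $\{u_j>0\}\cap\overline D_R$ meets the circle $|z|=R$. On this circle $u_j$ is real analytic, so it is positive on finitely many arcs.
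\end{proof}

\subsection{Local variations}

\begin{definition}
A set $J$ of indices is {\it free} in an open set $\Omega\subset D_R$ if, whenever $k\notin J$ and $k\sim j$ for some $j\in J$, the set $X_k$ has a $k$-admissible subset disjoint from $\Omega$.
\end{definition}

For such $k$ we have $\mu_k(\Omega)=0$. So if $J$ is free in $\Omega$, then $u_J=(u_j)_{j\in J}$ and $\mu_J=(\mu_j)_{j\in J}$ form an equilibrium pair there. The set of all indices is free in $D_R$. Also, every connected component of
$$
J(z)=\{j\mid z\in K_j\}
$$
is free in some neighborhood of $z$.

\begin{prop}\label{comparison}
Let $J$ be free in $\Omega$, and let $\psi\in H^1(\Omega,\R^J)$ be continuous with compact support. If $\{u_j+\psi_j\ge0\}\cap\overline D_R$ is $j$-admissible for every $j\in J$, then
\begin{equation}\label{dirichlet}
4\pi\sum_{j\in J}\int\psi_j\,d\mu_j+\int|\nabla\psi|^2\ge0.
\end{equation}
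Equivalently, by \eqref{weak}, $\int_\Omega|\nabla(u_J+\psi)|^2\ge\int_\Omega|\nabla u_J|^2$.
\end{prop}

\begin{proof}
Extend $A_J^{-1}\psi$ by zeros to a vector $s$ with $d$ entries, and put $\Psi=As$. Then $\Psi_j=\psi_j$ for $j\in J$, and $|\nabla\Psi|=|\nabla\psi|$. For $k\notin J$ we have $\Psi_k=0$ unless $k$ has a neighbor in $J$. Since $J$ is free, $\int\Psi_k\,d\mu_k=0$ for all $k\notin J$, and there is an admissible vector $F'$ with $u_k+\Psi_k\ge0$ on $F'_k$ for all $k$.

Let $\nu$ be the equilibrium measure of $F'$ and put $f=A(U^{\nu_k-\mu_k})_k$. By \eqref{identity},
\begin{align*}
0\ge\En(\nu)-\En(\mu)&\ge-2\sum_k\int\Psi_k\,d\nu_k+Q(\nu-\mu)\\
&=-2\sum_k\int\Psi_k\,d\mu_k+\frac1{2\pi}\int\big(|\nabla f|^2-2\langle\nabla f,\nabla\Psi\rangle\big).
\end{align*}
The last integrand is at least $-|\nabla\Psi|^2$, and \eqref{dirichlet} follows.
\end{proof}

\begin{cor}\label{stationary}
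If $J$ is free in $\Omega$, then $u_J$ is stationary in $\Omega$.
\end{cor}

\begin{proof}
For $h\in C_c^\infty(\Omega,\C)$ and small real $t$, the diffeomorphism $z\mapsto z+th(z)$ preserves admissibility. So the Dirichlet integral of $u_J(z+th(z))$ is minimal at $t=0$. After a change of variables, its derivative at $t=0$ is seen to be a nonzero constant times $\re\int\Hopf_{u_J}\,\partial h/\partial\bar z$. Weyl's lemma shows that $\Hopf_{u_J}$ is holomorphic.
\end{proof}

The next proposition says that two attracting measures cannot charge the same line in a scaling limit. For $p,q\in\R^J$, consider
$$
w(\zeta)=\begin{cases}py,&y\ge0,\\ qy,&y\le0.\end{cases}
$$
We call $w$ a {\it flat limit} if it is the locally uniform limit of $v_n(\zeta)=\lambda_nu_J(a_n+\rho_n\zeta)$, where $\lambda_n>0$, $\rho_n\in\C\setminus\{0\}$, and $J$ is free in discs $D_{r_n}(a_n)$ with $r_n/|\rho_n|\to\infty$.

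\begin{prop}\label{flat}
For a flat limit, the vector $m=A_J^{-1}(q-p)$ has nonnegative entries, and $m_jm_k=0$ whenever $j,k\in J$ and $j\sim k$.
\end{prop}

\begin{proof}
We work in the variable $\zeta$, in which \eqref{dirichlet} keeps its form for $v_n$ and the rescaled measures $\nu_n$. The positive measures $2\pi\nu_n=-A_J^{-1}\Delta v_n$ converge vaguely to $m\,dx$ on the real line. So all $m_j\ge0$.

Regard $w$ as a function of $y$. Let $g:\R\to\R^J$ be Lipschitz with support in $[-1,1]$, and suppose that for each $k\in J$ there is $\tau_k\in(-1,1)$ with $(w_k+g_k)(\tau_k)\ge0$. We claim that
\begin{equation}\label{onedim}
2\,m\cdot g(0)+\int_{-1}^1|g'|^2dy\ge0.
\end{equation}
Let $\Pi=(-L,L)\times(-1,1)$ and $\Pi'=\overline\Pi\cap\{|x|\ge L-1\}$. Let $\Lambda_k$ be the continuum formed by the two vertical sides of $\Pi$, the segment that joins them at height $\tau_k$, and those horizontal sides on which $w_k\ge0$. Put
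$$
\psi_k(\zeta)=\min\big(1,(L-|x|)^+\big)\,g_k(y)+C_0\big(1-\dist(\zeta,\Pi')\big)^+.
$$
Then $\psi_k\ge0$ outside $\Pi$. For a suitable $C_0$, independent of $L$, we also have $w_k+\psi_k\ge0$ on $\Lambda_k$.

For large $n$, the set $X_k$ meets $\partial\Pi$ only in $\Lambda_k$. So $(X_k\setminus\Pi)\cup\Lambda_k$ is admissible by Lemma \ref{surgery}. On this set $v_{n,k}+\psi_k+\epsilon_n\eta\ge0$, where $\eta\ge0$ is a fixed test function equal to $1$ on $\Pi$ and $\epsilon_n\downarrow0$. Proposition \ref{comparison} gives, as $n\to\infty$,
$$
2\int_\R m\cdot\psi(x)\,dx+\int|\nabla\psi|^2\ge0.
$$
Dividing by $2L$ and letting $L\to\infty$, we obtain \eqref{onedim}.

Suppose that $m_j>0$. Let $e_j$ be the $j$th coordinate vector, $b=m_jA_Je_j$, and $t>0$ small. Take $g$ affine on each of $[-1,0]$, $[0,t]$ and $[t,1]$, with
$$
g(\pm1)=0,\qquad g(0)=-t(p_j+b_j)e_j,\qquad g(t)=g(0)+tb.
$$
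This is allowed, with $\tau_j=t$ and $\tau_k=0$ for $k\ne j$. Since $|b|^2=m_jb_j$, inequality \eqref{onedim} reads $-tm_j(2p_j+b_j)+O(t^2)\ge0$. Hence $a_{jj}m_j=b_j\le-2p_j$. Reversing the direction of $y$ gives $a_{jj}m_j\le2q_j$. Therefore
$$
a_{jj}m_j\le q_j-p_j=a_{jj}m_j+\sum_{k\neq j}a_{jk}m_k.
$$
By \eqref{attractive}, every term of the last sum is zero.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

We keep the notation of Section \ref{sec:disc}, and we introduce the compact sets
$$
\Sigma=\bigcup_{j\sim k}(K_j\cap K_k),\qquad B_j=K_j\cap\overline{\{u_j>0\}}.
$$

\subsection{The structure outside $\Sigma$}

Outside $\Sigma$ the problem is locally scalar. The argument for the next lemma goes back to \cite{BR,MR}.

\begin{lem}\label{regular}
Let $a\in K_j\setminus\Sigma$. Then $\xi_j^2$ agrees a.e.\ near $a$ with a holomorphic function, which vanishes at $a$ to a finite order $l\ge0$. There is a conformal coordinate $\zeta$ centered at $a$ such that
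$$
u_j=\pm\big|\re\zeta^{(l+2)/2}\big|
$$
in each of the $l+2$ sectors cut out by the rays $\re\zeta^{(l+2)/2}=0$. Near $a$, $\supp\mu_j$ is the union of those rays that separate two sectors where $u_j<0$.

Moreover, every $X_k$ is subanalytic near each point outside $\Sigma$.
\end{lem}

\begin{proof}
The set $\{j\}$ is free near $a$. So $u_j$ is superharmonic there, and $\xi_j^2=a_{jj}\Hopf_{u_j}$ is holomorphic by Corollary \ref{stationary}. It is not identically zero, since $a$ is not an interior point of $X_j$. Choose $\zeta$ so that $\xi_j^2dz^2=(d\zeta^{(l+2)/2})^2$.

A branch $s$ of $\pm\zeta^{(l+2)/2}$ maps each sector of a small $\zeta$-disc onto a half-disc in $\re s>0$. In the variable $s$, the gradient of $u_j$ is $(\pm1,0)$ a.e. Thus $u_j$ is a concave function of $\re s$ with slopes $\pm1$, and it tends to $0$ as $\re s\to0$. A change of slope would produce points of $\supp\mu_j$ at which $u_j\neq0$. Hence $u_j=\pm\re s$. The description of the support follows from $-\Delta u_j=2\pi a_{jj}\mu_j$.

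Let $z\notin\Sigma$. By what we just proved, $u_j$ has a subanalytic graph near $z$ for $j\in J(z)$. For $k\notin J(z)$, the function $u_k-\sum_{j\in J(z)}(a_{kj}/a_{jj})u_j$ is harmonic near $z$. So all $u_k$ are continuous subanalytic functions near $z$, and the last claim follows; see \cite{BM}.
\end{proof}

The set $\Sigma$ is controlled by the next two lemmas. We prove them in Sections \ref{sec:disconnected} and \ref{sec:accumulation}, after deducing the theorem.

\begin{lem}\label{disconnected}
The set $\Sigma$ is totally disconnected.
\end{lem}

\begin{lem}\label{accumulation}
Every accumulation point of $\Sigma$ lies in $B_j\cap K_k$ for some $j\sim k$.
\end{lem}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}
{\it Construction of a solution.} Subanalytic sets can be triangulated \cite{hardt}, so they are locally connected. By Lemmas \ref{regular} and \ref{disconnected} and (T3), every component of $X_j$ is locally connected and arcwise connected.

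By Lemma \ref{apriori} and Proposition \ref{localization}, the points $Re^{i\theta_{j,\alpha}}$ with $\alpha$ in a given block lie in one component of $X_j$. Within each component we join the points of this kind by a finite tree, adding one arc at a time and stopping it when it first meets the previous ones. The union $G_j\subset X_j$ of these trees is admissible. So
$$
\supp\mu_j\subset K_j\subset G_j.
$$
Let $\Gamma_j^0$ be the union of $G_j$ and the rays $[R,\infty)e^{i\theta_{j,\alpha}}$, for $\alpha$ in the blocks of $\mathcal P_j$. Then $\Gamma^0\in\mathcal T$, and $u_j\ge0$ on $\Gamma^0_j$ by Lemma \ref{apriori}. Hence $\mu$ is the equilibrium measure of $\Gamma^0$ and $\En(\Gamma^0)=M_R$. By Lemma \ref{truncation}, $\Gamma^0$ solves \eqref{maxmin}. If $\Sigma=\emptyset$, in particular if $d=1$, the arcs can be taken subanalytic, and so piecewise $C^1$.

If $\Gamma$ is any solution, then $(\Gamma_j\cap\overline D_R)_j$ is a maximizer, by Lemma \ref{truncation}. Its equilibrium measure has energy $M_R=\En(\Gamma)$, so it is the equilibrium measure of $\Gamma$. We may take $F_j\subset\Gamma_j$, and it remains to prove i)--v) for $\mu$.

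\smallskip
{\it The sets $B_j$ are finite.} Count the points $Re^{i\theta_{j,\alpha}}\in G_j$ among the vertices of $G_j$. Suppose that $B_j$ is infinite. By Lemma \ref{essential}, there are points $z_1,z_2,z_3\in B_j$, in this order in the interior of one edge of $G_j$, that lie in the closure of the same component $P$ of $\{u_j>0\}\cap\overline D_R$. The component of $X_j$ that contains $\overline P$ is locally connected. So $z_1$ and $z_3$ can be joined to points of $P$ by small continua in $X_j$ that avoid $z_2$. We join these two points by a path in $P$, and obtain a continuum in $X_j\setminus\{z_2\}$ that contains $z_1$ and $z_3$. Using it in place of the subarc from $z_1$ to $z_3$, we get an admissible subset of $X_j$ without $z_2$. This contradicts $z_2\in K_j$.

\smallskip
{\it Parts ii)--v).} Let $E$ be the union of $\Sigma$, the sets $B_j$ and the vertices of the $G_j$. By Lemma \ref{accumulation}, $E$ has finitely many accumulation points, and so it is countable and has zero capacity. That lemma, Lemma \ref{essential} and Proposition \ref{existence} give ii) and v).

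Let $a\in\supp\mu_j\setminus E$. Since $a\notin B_j$, all signs in Lemma \ref{regular} are negative. Since $a$ is not a vertex of $G_j$, we have $l=0$. Thus $u_j=-|\re\zeta|$ near $a$. This gives \eqref{Sproperty} and $\xi_{j,+}=-\xi_{j,-}$, and the Sokhotski--Plemelj formula completes iii).

The function in iv) is $\Hopf_u$, with $J=\{1,\dots,d\}$. It is holomorphic in $D_R$ by Corollary \ref{stationary}, it is holomorphic outside $\overline D_{R/2}$, and it is $O(|z|^{2\max N_j-2})$ at infinity. This proves iv).

\smallskip
{\it Part i).} Let $a\in\supp\mu_j\setminus B_j$, and let $U$ be a disc about $a$ in which $u_j\le0$. Let $O$ be the interior of $\{u_j=0\}\cap U$. By the maximum principle, $O$ contains every zero of $u_j$ in $U\setminus\supp\mu_j$. By the local form $u_j=-|\re\zeta|$, no point of $\supp\mu_j\setminus E$ is in $\overline O$. So $O\setminus E$ is open and closed in the connected set $U\setminus E$. Since $u_j\not\equiv0$ near $a$, we conclude that $O=\emptyset$. As $u_j=0$ on $G_j\cap U$, it follows that $G_j\cap U\subset\supp\mu_j$.

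Thus $\supp\mu_j\setminus B_j$ is open and closed in $G_j\setminus B_j$. The measure $\mu_j$ has no atoms, so its support is the union of the closures of some of the finitely many components of $G_j\setminus B_j$. This proves i).
\end{proof}

\subsection{Proof of Lemma \ref{disconnected}}\label{sec:disconnected}

\begin{proof}
Suppose that $\Sigma$ contains a continuum $L$ with more than one point. By (T2), we may replace $L$ by such a continuum in any neighborhood of any of its points. We have $J(z')\subset J(z)$ for $z'$ near $z$. So by working near a point of $L$ where $J(z)$ has the fewest elements, we may assume that $J(z)$ is constant on $L$. It has a connected component $J$ with at least two elements, and we may assume that $J$ is free in a disc containing $L$. By Lemma \ref{essential}, $u_J$ vanishes on $L$, but not identically near any point of $L$.

\smallskip
{\it Step 1: we may assume that $L$ is an analytic arc.} Let $a\in L$ and $a_n\in L\setminus\{a\}$, with $r_n=|a_n-a|\to0$ and $(a_n-a)/r_n\to \zeta_0$. By Lemmas \ref{compactness} and \ref{frequency}, there is a continuous blow-up $w$ of $u_J$ at $a$ with $w(\zeta_0)=0$. So $|w|$ is not radial, and \eqref{profile} shows that $\Hopf_{u_J}\not\equiv0$.

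Shrink $L$ away from the zeros of $\Hopf_{u_J}$, and pass to a conformal coordinate in which $\Hopf_{u_J}\equiv-1$. Repeating the argument there, we find $|w|^2=|\zeta|^2-t\re\zeta^2$. As this is nonnegative and vanishes at $\zeta_0$, we must have $\zeta_0=\pm1$. In other words, $\im(a'-a)=o(|a'-a|)$ as $a'\to a$ within $L$. So $L$ is the union of the closed sets
$$
\{a\in L\mid |\im(a'-a)|\le|\re(a'-a)|\text{ for all }a'\in L\cap D_{1/n}(a)\},\qquad n\geq 1.
$$
By Baire's theorem we may shrink $L$ to the graph of a Lipschitz function. Its derivative vanishes everywhere, so after a translation $L$ is a real segment.

\smallskip
{\it Step 2: some open upper half-disc with diameter in $L$ misses $\supp\mu_j$ for all $j\in J$.} Among small half-discs with diameter in $L$, choose $D^+$ so that
$$
J'=\{j\in J\mid\supp\mu_j\cap D^+\ne\emptyset\}
$$
has the fewest elements. Suppose that $J'\neq\emptyset$. By minimality, for each $j\in J'$ the set $\supp\mu_j\cap D^+$ accumulates at every point of the diameter. The function $v=u_{J'}$ forms an equilibrium pair with $\mu_{J'}$ in $D^+$.

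Extend $v$ to the full disc by $v(\bar z)=-v(z)$. We check that the extension is stationary. For a test function $\eta$ on the full disc, we may use $\psi_j=\eta\,\mathrm{sign}(v_j)(|v_j|-\delta)^+$ in \eqref{weak} on $D^+$. Letting $\delta\to0$ and adding the contributions of the two half-discs gives \eqref{outer}. Next, write $A_{JJ'}=(a_{jk})_{j\in J,k\in J'}$ and
$$
u_J=A_{JJ'}A_{J'}^{-1}v+h\qquad\text{in }D^+.
$$
The first term takes values in the range of $A_{JJ'}$, where it is an isometric image of $v$. The second takes values in the orthogonal complement, because $h_j=0$ for $j\in J'$. Hence $\Hopf_v=-1-\Hopf_h$. The function $h$ is harmonic in $D^+$ and vanishes on the diameter. So $\Hopf_v$ continues holomorphically across the diameter and is real on it. By the reflection principle, this continuation is $\Hopf_v$ for the odd extension.

By \eqref{outer}, $|v|$ is subharmonic. It vanishes on the real axis, so comparison with a harmonic function gives $|v|\le C|y|$ locally. The rescaled functions $v_n$ of Lemma \ref{frequency} at a real point are bounded in $L^2_{loc}$, so they satisfy the same estimate locally, uniformly in $n$. Thus no blow-up at a real point has radial modulus. By \eqref{profile}, $\Hopf_v\not\equiv0$ and $\Fr(a,0+)\ge1$ for real $a$, with equality if $\Hopf_v(a)\ne0$. Move the origin to a real point where $\Hopf_v\neq0$. Since $\Fr$ is monotone in $r$ and continuous in $a$,
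\begin{equation}\label{pinch}
\Fr(a,r)\to1\qquad\text{as }r\to0\text{ and }a\to0,\ a\in\R.
\end{equation}

Let $a_n\to0$ be real, $\rho_n\to0$ positive, and $f_n(\zeta)=v(a_n+\rho_n\zeta)/\rho_n$. Then $|f_n|\le C|y|$. By Lemma \ref{compactness}, a subsequence converges strongly in $H^1_{loc}$ of the open upper half-plane, and locally uniformly in the closed one. By \eqref{monotone} and \eqref{pinch}, used at $a_n$ and at $a_n+\rho_n$, the limit is homogeneous of degree one about both $0$ and $1$. So it equals $py$ for a vector $p$, and strong convergence gives $|p|^2=-\Hopf_v(0)$. After multiplying $v$ by a positive constant, we have shown:
\begin{itemize}
\item[$(*)$] every such sequence $(f_n)$ has a subsequence that converges locally uniformly in $y\ge0$ to $py$, for some $p$ with $|p|=1$.
\end{itemize}

Fix one such convergent sequence with $a_n=0$, and its vector $p$. Choose $\epsilon\in(0,1)$ so small that
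\begin{equation}\label{gap}
|p'|=1,\quad\langle p',p\rangle\ge1-\epsilon,\quad p_j\neq0\qquad\Longrightarrow\qquad p'_j\neq0.
\end{equation}
Take a smooth nonnegative function on $\R$ with compact support that vanishes on $[-\frac12,\frac12]$ and is positive at $\pm1$. Let $\omega$ be its Poisson integral, scaled so that $|\nabla\omega|\le\epsilon$. We claim that for large $n$,
$$
s_n=\langle f_n,p\rangle-y+\omega\ge0\qquad\text{on }\{|\zeta|\le1,\ y\ge0\}.
$$

Otherwise $s_n$ has a negative minimum for infinitely many $n$. We have $s_n\to\omega$ uniformly, and $s_n\ge0$ on the real axis. So the minimum points are not real, and they approach a compact subset of $(-1,1)$. Let $\zeta_n$ be a boundary point of the set of minimum points. By the minimum principle, $s_n$ is not harmonic in any neighborhood of $\zeta_n$. In $D^+$, $-\Delta\langle v,p\rangle$ is a constant multiple of $\sum_jp_j\mu_j$. So $\rho_n\zeta_n\in\supp\mu_j$ for some $j$ with $p_j\neq0$, and we may assume that $j$ does not depend on $n$.

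Apply $(*)$ with centers $\rho_n\re\zeta_n$ and scales $\rho_n\im\zeta_n$, and call the limit $p'y$. Evaluation at the point $i$ gives $p'_j=0$. The inequality $s_n(\zeta_n+i\im\zeta_n)\ge s_n(\zeta_n)$, divided by $\im\zeta_n$, gives $\langle p',p\rangle\ge1-\epsilon$. This contradicts \eqref{gap}, and the claim is proved.

Since $\omega\le\epsilon y$ for $|x|\le\frac12$, the claim for a single $n$ shows that $\langle v,p\rangle\ge(1-\epsilon)y$ in an upper half-disc about $0$. Pick $j\in J'$ with $p_j\ne0$, and points $a'_n+i\rho'_n\in\supp\mu_j\cap D^+$ that tend to $0$. With these centers and scales, $(*)$ produces $p'$ with $p'_j=0$ and $\langle p',p\rangle\ge1-\epsilon$. This again contradicts \eqref{gap}. Hence $J'=\emptyset$.

\smallskip
{\it Step 3: conclusion.} Repeat Step 2 on the lower side of the diameter of $D^+$. We obtain a disc with diameter in $L$ such that $u_J$ is harmonic in both halves. From either half, $u_j$ continues harmonically across $L$. So it either vanishes identically in that half, or its one-sided normal derivative has isolated zeros on $L$. Choose a point $a$ of the diameter that is none of these isolated zeros.

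The one-sided derivatives $p=\partial_yu_J(a+i0)$ and $q=\partial_yu_J(a-i0)$ define a flat limit. Since $J$ contains two neighbors, Proposition \ref{flat} gives $j\in J$ with $m_j=0$. Then $q_j-p_j=\sum_{k\ne j}a_{jk}m_k\le0$, so $p_j\ge0$ or $q_j\le0$. By the choice of $a$, the set $X_j$ coincides near $a$ with a closed half-plane or with the whole plane. So $X_j\cap\partial U$ is connected for a small disc $U$ about $a$. By Lemma \ref{surgery}, $X_j\setminus U$ is admissible. This contradicts $a\in K_j$.
\end{proof}

\subsection{Proof of Lemma \ref{accumulation}}\label{sec:accumulation}

\begin{proof}
Let $a$ be an accumulation point of $\Sigma$. There are $j_1\sim j_2$ and points $a_n\in K_{j_1}\cap K_{j_2}$ with $0<r_n=|a_n-a|\to0$. Let $J$ be the component of $J(a)$ that contains $j_1$ and $j_2$. Every element of $J$ has a neighbor in $J$, so it suffices to show that $a\in B_j$ for some $j\in J$. Suppose not. Then $u_j\le0$ near $a$ for all $j\in J$.

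By Lemmas \ref{compactness} and \ref{frequency}, along a subsequence the rescalings of $u_J$ at scale $r_n$ converge locally uniformly and strongly in $H^1_{loc}$ to a blow-up
$$
w=r^\kappa g(\theta),\qquad g\not\equiv0,\qquad g_j\le0\quad(j\in J).
$$
Here $\kappa>0$, since $w(0)=0$. The entries of $A_J^{-1}w$ are superharmonic, so $g''$ is a measure and $g'$ has one-sided limits everywhere. The functions $g_{j_1}$ and $g_{j_2}$ have a common zero, namely a limiting direction of $a_n-a$. Also, every $g_j$ has a zero. Indeed, $a$ lies on a continuum in $F_j$ of diameter at least $1$, so $u_j$ vanishes somewhere on each small circle about $a$.

Fix $\theta_0$, and let $J'$ be a connected component of $\{j\in J\mid g_j(\theta_0)=0\}$. We claim that one of the following holds:
\begin{enumerate}[(a)]
\item $g_{J'}$ vanishes identically near $\theta_0$;
\item $J'$ has a single element $j$, and $\theta_0$ is an isolated zero of $g_j$.
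\end{enumerate}

If $k\in J\setminus J'$ has a neighbor in $J'$, then $g_k(\theta_0)<0$. So there is a disc $U$ about $e^{i\theta_0}$ such that, for large $n$, all these $X_k$ miss $a+r_nU$. Thus $J'$ is free in $a+r_nU$. By Corollary \ref{stationary} and strong convergence, $\Hopf_{w_{J'}}$ is holomorphic in $U$. It is also homogeneous, so \eqref{polar} gives a constant $c$ with
$$
\kappa^2|g_{J'}|^2-|g_{J'}'|^2-2i\kappa\langle g_{J'},g_{J'}'\rangle=c\,e^{2i\kappa\theta}\qquad\text{for a.e.\ }\theta\text{ near }\theta_0.
$$
If $c=0$, the imaginary part shows that $|g_{J'}|$ is constant near $\theta_0$, and (a) holds.

Suppose that $c\ne0$. Put $p=g'_{J'}(\theta_0+)$ and $q=g'_{J'}(\theta_0-)$. Then $|p|^2=|q|^2=|c|>0$, and $p_j\le0\le q_j$ for $j\in J'$. As $s\downarrow0$, the function $s^{-1}w_{J'}(e^{i\theta_0}(1+s\zeta))$ tends locally uniformly to $py$ for $y\ge0$ and to $qy$ for $y\le0$. By a diagonal argument, this is a flat limit for $J'$. The vector $q-p$ is nonzero with nonnegative entries, and $A_{J'}^{-1}$ has positive entries. So all entries of $m=A_{J'}^{-1}(q-p)$ are positive. By Proposition \ref{flat}, the connected set $J'$ has a single element. As $p,q\neq0$, (b) holds. This proves the claim.

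By the claim, the set of non-isolated zeros of any $g_j$ is open as well as closed. So if $g_j$ and $g_k$ have a common zero and $j\sim k$, then (a) applies there, and $g_j\equiv g_k\equiv0$. In particular $g_{j_1}\equiv0$. If $g_j\equiv0$ and $k\in J$ is a neighbor of $j$, then any zero of $g_k$ is a common zero, so $g_k\equiv0$ as well. Since $J$ is connected, $g\equiv0$. This contradiction proves the lemma.
\end{proof}

\end{document}
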